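\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\po}{\mathrm{po}}
\newcommand{\bin}{\mathrm{bin}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cZ}{\mathcal{Z}}

\title{Minimax Predictive Risk for Sparse Count Data\\ up to a Vanishing Error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies the minimax Kullback--Leibler risk for predicting $n$ independent Poisson counts, at most $s$ of which have nonzero means. Earlier work gives the leading term as $s/n\to0$. In terms of a univariate Bayes problem, we determine the risk up to an additive $o(1)$ throughout that regime, and up to an additive constant for all $1\le s\le n$. We also give an explicit formula whose relative error is a power of $s/n$, and we find the exact exponent. Finally, we show that in the sparse regime ignorance of $s$ costs only an additive constant, and we identify this constant as $s\to\infty$.

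\medskip\noindent
\textit{Keywords}: Adaptation; Kullback--Leibler divergence; Least favorable prior; Poisson model; Sparsity.
\end{abstract}

\section{Introduction}

A predictive density assigns probabilities to future data in the light of the data at hand. For high-dimensional counts in which most means are zero, the main difficulty lies in the coordinates where nothing has been observed. A few of them will produce counts later, and the predictor has to reserve probability for all of them.

Yano, Kaneko and Komaki \cite{YKK} found the leading term of the minimax Kullback--Leibler risk in this problem. The risk is an expected log-likelihood ratio, so additive differences matter, and two procedures with the same leading term can differ by a diverging amount. Our purpose is to determine the minimax risk, and the cost of not knowing the sparsity, with an error that tends to zero.

\subsection{Problem setting and contributions}

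Let $X_i\sim\mathrm{Po}(r\theta_i)$ and $Y_i\sim\mathrm{Po}(\theta_i)$, $i=1,\dots,n$, be independent, with $r>0$ known. We observe $X$ and predict $Y$, whose density is $q(y\mid\theta)$. For an integer $1\le s\le n$, let $\Theta[s]$ be the set of $\theta\in[0,\infty)^n$ with at most $s$ nonzero coordinates. Put
\[
R(\theta,\hat q)=\E_\theta\log\frac{q(Y\mid\theta)}{\hat q(Y;X)},\qquad
\cR(n,s)=\inf_{\hat q}\sup_{\theta\in\Theta[s]}R(\theta,\hat q).
\]
We write $\eta=s/n$, $L=\log(1/\eta)$ and $T=r+1$. The function $\varphi(\lambda)=\e^{-r\lambda}-\e^{-T\lambda}$ has the unique maximizer $\nu=\log(1+1/r)$. Let
\[
u_*=\e^{-r\nu}=\Big(\frac r{r+1}\Big)^r,\qquad v_*=\e^{-T\nu},\qquad
\cC=\varphi(\nu)=u_*-v_*=\frac{u_*}T .
\]
The main theorem of \cite{YKK} states that, for fixed $r$,
\begin{equation}\label{eq:YKK}
\cR(n,s)=\cC sL+o(sL)\qquad\text{as }\eta\to0 .
\end{equation}
Their Theorem 2.2 concerns attaining the same accuracy without knowledge of $s$.

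Our contributions are the following.
\begin{itemize}
\item[(i)] Theorem \ref{thm:all} determines $\cR(n,s)$ within $6\log(1+1/r)$ for all $n$, $s$ and $r$.
\item[(ii)] Theorem \ref{thm:explicit} gives an explicit formula whose error is exactly $s\eta^{u_*+o(1)}$.
\item[(iii)] Theorem \ref{thm:vanishing} and Proposition \ref{prop:expansion}(c) reduce the error $o(sL)$ in \eqref{eq:YKK} to $o(1)$, with no further restriction on $s$.
\item[(iv)] Theorem \ref{thm:adaptive} shows that the price of adaptation to $s$ converges to an explicit constant. For $r=1$ the constant is $\frac12\log3$.
\end{itemize}

\subsection{Literature review}

For Poisson prediction without sparsity, Komaki \cite{Komaki} developed shrinkage priors, and nearly minimax predictive densities are studied in \cite{LiKomaki,Li}. For sparse Gaussian models, the leading term of the minimax predictive risk is due to Mukherjee and Johnstone \cite{MJ15}. Bayes procedures for that problem are analyzed in \cite{MJ22,GM,ZR}. To our knowledge, \eqref{eq:YKK} has remained the most precise result for sparse Poisson prediction.

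Higher-order minimax theory is better developed for estimating a sparse normal mean under squared error; see Johnstone \cite{Johnstone} and, more recently, \cite{GWM,Han}. Comparing a high-dimensional problem with a univariate Bayes problem is the minimax Bayes method; see \cite{Bickel,DJ}. We follow this method and compute its error.

Several other ingredients are borrowed. The spike location $\nu$ and the use of improper slabs come from \cite{YKK}. Writing a predictive risk as a difference of two divergences is standard, and \eqref{eq:sparse} below is a Poisson counterpart of the decomposition in \cite{MJ22}. Our main technical result, Lemma \ref{lem:stability}, is a stability property of least favorable priors. Its proof uses Glaeser's inequality for nonnegative functions \cite{Glaeser} and a division argument in the spirit of the theory of mean-periodic functions \cite{Schwartz}. We prove the versions that we need.

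\subsection{Organization and notation}

Section \ref{sec:main} states the main results, and Section \ref{sec:ext} lets $r$ vary. Section \ref{sec:proofs} proves the theorems, and Section \ref{sec:aux} proves the lemmas used there. The propositions are proved in the Appendix.

Constants $C,c>0$ may change from line to line. They depend only on $r$ and on parameters that have been declared fixed. We write $\po_\mu(\cdot)$ and $\bin(\cdot\,;m,p)$ for Poisson and binomial probabilities, $H(\mu)$ for the entropy of $\mathrm{Po}(\mu)$, and $\Leb$ for Lebesgue measure on $(0,\infty)$.

A \emph{rule} is a predictive density $q(y\mid x)$ for a single coordinate, and $\rho(\lambda,q)$ is its risk at mean $\lambda$. In univariate statements, $X\sim\mathrm{Po}(r\lambda)$, $Y\sim\mathrm{Po}(\lambda)$ and $Z=X+Y$. For a possibly improper prior $G$ on $[0,\infty)$, let $q_G$ be the Bayes rule, $\rho_G=\rho(\cdot,q_G)$, and $f_{G,t}(k)=\int\po_{t\lambda}(k)\,dG$. For a probability measure $G$, let
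\[
B(G)=\int\rho_G\,dG=\inf_q\int\rho(\lambda,q)\,dG,\qquad
u_G=\int\e^{-r\lambda}dG,\qquad v_G=\int\e^{-T\lambda}dG .
\]

\section{Predictive density for sparse Poisson models}\label{sec:main}

\subsection{Main results}

The first theorem is non-asymptotic. Define
\[
\beta(\eta)=\sup_G B\big((1-\eta)\delta_0+\eta G\big),
\]
where $G$ ranges over the probability measures on $[0,\infty)$.

\begin{theorem}\label{thm:all}
For all $r>0$ and $1\le s\le n$,
\[
n\beta(s/n)-6\log(1+1/r)\le\cR(n,s)\le n\beta(s/n).
\]
\end{theorem}

The second theorem gives an explicit formula. Let
\[
\psi(m)=\log\binom{n-s+m}{m},\qquad \Phi(x)=\sum_{m=0}^s\bin(m;s,x)\psi(m),
\]
\[
\cR_0(n,s)=\max_{\lambda>0}\{\Phi(\e^{-r\lambda})-\Phi(\e^{-T\lambda})\}.
\]
The quantity maximized is the Bayes risk when $s$ means equal to $\lambda$ are placed at random.

\begin{theorem}\label{thm:explicit}
Fix $r>0$ and $\delta>0$. There is $\eta_0>0$ such that, whenever $1\le s\le\eta_0n$,
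\[
s\eta^{u_*+\delta}\le\cR(n,s)-\cR_0(n,s)\le s\eta^{u_*-\delta}.
\]
\end{theorem}

This remainder diverges when $s$ is large, so priors with a single spike height cannot give the risk up to $o(1)$ in general. The third theorem reaches that accuracy. Let $\cD=(\nu-\cC)/2$.

\begin{theorem}\label{thm:vanishing}
Fix $r>0$. If $s\to\infty$ and $s/n\to0$, then
\[
\cR(n,s)=n\beta(s/n)-\cD+o(1).
\]
\end{theorem}

The fourth theorem treats unknown sparsity. Let
\[
\mathcal{E}(\hat q;n,s)=\sup_{\theta\in\Theta[s]}R(\theta,\hat q)-\cR(n,s),\qquad
\cA=\frac12\log\frac{u_*(1-v_*)}{v_*(1-u_*)} .
\]

\begin{theorem}\label{thm:adaptive}
Fix $r>0$.
\begin{itemize}
\item[(a)] For each $\epsilon>0$ there is a predictive density $\hat q_\epsilon$, depending only on $(n,r,\epsilon)$, with the following property. For every sequence $s_n=o(n)$, the excess $\mathcal E(\hat q_\epsilon;n,s_n)$ is bounded as $n\to\infty$. If also $s_n\to\infty$, its limit superior is at most $\cA+\epsilon$.
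\item[(b)] If $s_n\to\infty$, $s_n'=o(n)$ and $(s_n'-s_n)/\sqrt{s_n}\to\infty$, then
\[
\inf_{\hat q}\max_{s_n\le s\le s_n'}\mathcal E(\hat q;n,s)\to\cA .
\]
\end{itemize}
\end{theorem}

The proofs start from an exact decomposition of the risk into a term for the sizes of the nonzero means and a term for their positions. The second term is not additive over coordinates. It depends on $\theta$ mainly through the averages of $\e^{-r\theta_i}$ and $\e^{-T\theta_i}$ over the support. For the last two theorems we show that a nearly least favorable $\theta$ must fix both averages to within $o(s^{-1/2})$.

\subsection{Discussions}

\subsubsection{Expansions}

Theorem \ref{thm:explicit} determines the terms of all logarithmic orders.

\begin{proposition}\label{prop:expansion}
Fix $r>0$ and let $\eta\to0$.
\begin{itemize}
\item[(a)] $\beta(\eta)=\eta\max_{\lambda>0}\{(L+1)\varphi(\lambda)-\lambda\varphi'(\lambda)\}+\eta^{1+u_*+o(1)}$.
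\item[(b)] If $s\to\infty$, then
\[
\cR(n,s)=\cC s\Big\{L+1+\frac{r(r+1)\nu^2}{2L}+O(L^{-2})\Big\}-\cD+o(1).
\]
\item[(c)] If $s$ is fixed, then
\[
\cR(n,s)=\cC s\log n-\sum_{m=0}^s\{\bin(m;s,u_*)-\bin(m;s,v_*)\}\log m!+o(1).
\]
Moreover, $\cR(n,1)=\cC\log n+n^{-u_*+o(1)}$.
\end{itemize}
\end{proposition}

\subsubsection{Spike-and-slab priors}

The first-order minimax densities of \cite{YKK} are based on the product priors $\Pi[h,\kappa]$ with factors $\delta_0+h\lambda^{\kappa-1}d\lambda$. No choice of the scale $h$ attains the second term of the minimax risk.

\begin{proposition}\label{prop:subopt}
Fix $r,\kappa>0$. There is $c>0$ such that, for all sufficiently small $\eta$ and all $h>0$, we have $\mathcal E(q_{\Pi[h,\kappa]};n,s)\ge cs$.
\end{proposition}

The upper bound in Theorem \ref{thm:explicit} is attained with a different slab: a point mass near $\nu$ plus a small multiple of Lebesgue measure. Its Bayes rule is a mixture of a Poisson and a negative binomial distribution, so exact sampling remains simple.

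\section{Extensions}\label{sec:ext}

The approximation \eqref{eq:YKK} is not uniform in $r$. The following version is.

\begin{proposition}\label{prop:uniform}
Along any sequence $(n,s,r)$ with $\min\{r,s/n\}\to0$,
\[
\cR(n,s)\sim s\Big\{\cC\log\frac ns+\frac12\log\Big(1+\frac1r\Big)\Big\}.
\]
\end{proposition}

\section{Proofs of main theorems}\label{sec:proofs}

\subsection{Supporting lemmas}

By sufficiency of $Z$,
\begin{equation}\label{eq:rho}
\begin{split}
\rho_G(\lambda)&=\KL(\po_{T\lambda}\|f_{G,T})-\KL(\po_{r\lambda}\|f_{G,r})\\
&=H(r\lambda)-H(T\lambda)-\E_\lambda\log f_{G,T}(Z)+\E_\lambda\log f_{G,r}(X).
\end{split}
\end{equation}
Since $H$ is increasing and $f_{\Leb,t}=1/t$, every probability measure $G$ satisfies
\begin{equation}\label{eq:flat}
0\le B(G)\le\sup_\lambda\rho_{\Leb}(\lambda)\le\nu .
\end{equation}
Let
\[
\ell(x)=\ell_\eta(x)=\log\Big(1+\frac{1-\eta}{\eta x}\Big)=L-\log x+\log(1-\eta+\eta x).
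\]
For $\pi=(1-\eta)\delta_0+\eta G$, we have $f_{\pi,t}(k)=\eta f_{G,t}(k)$ when $k\ge1$. Hence
\begin{equation}\label{eq:sparse}
\rho_\pi(\lambda)=\rho_G(\lambda)+\ell(u_G)\e^{-r\lambda}-\ell(v_G)\e^{-T\lambda},\qquad
B(\pi)=\eta\Big\{B(G)+\int_{v_G}^{u_G}\ell\Big\}.
\end{equation}
The second identity follows by integrating the first and using $\rho_G(0)=\log(u_G/v_G)$.

The first lemma is the usual equalizer property.

\begin{lemma}\label{lem:equalizer}
Let $\eta\in(0,1]$, let $\chi$ be continuous on $[0,\Lambda]$, and write $\pi=(1-\eta)\delta_0+\eta G$. The functional $B(\pi)/\eta+\int\chi\,dG$ has a maximizer $G$ among the probability measures on $[0,\Lambda]$. If $G\ne\delta_0$, then $\rho_\pi+\chi\le\int(\rho_\pi+\chi)\,dG$ on $[0,\Lambda]$.
\end{lemma}

Next we construct multivariate densities. Take positive rules $q_0,q_1,\dots$, put $\zeta_k=q_k(0\mid0)$, and take a probability kernel $\tau(j\mid k)$ on the nonnegative integers. If $x$ has $k$ nonzero entries, generate $y$ as follows.
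\begin{itemize}
\item Where $x_i\ge1$, draw $y_i$ independently from $q_{k-1}(\cdot\mid x_i)$.
\item Draw $j\sim\tau(\cdot\mid k)$ and choose $j$ of the other $n-k$ coordinates uniformly. Give them independent values from $q_k(\cdot\mid0)$ conditioned to be positive, and set the rest to zero.
\end{itemize}
Call the result $\hat q[(q_k),\tau]$. If $\tau$ charges $j>n-k$, it is a subprobability. This is harmless for upper bounds, since normalization lowers the risk. Let $\tau_s(j\mid k)=\bin(j;s-k,1-\zeta_k)$ for $k\le s$, and write $\hat q_s[q]$ for the case $q_k\equiv q$, $\tau=\tau_s$.

For $\theta\in\Theta[s]$, fix a set $S$ of size $s$ containing its support. Let $K$ and $K'$ be the numbers of nonzero entries of $X$ and $X+Y$, and put
\[
K_{-i}=K-1_{X_i\ge1},\qquad N=K'-K,\qquad M=s-K,\qquad M'=s-K'.
\]
For $\mathbf x\in[0,1]^S$, let $\Psi(\mathbf x)$ be the expectation of $\psi$ at a sum of independent Bernoulli$(x_i)$ variables. Thus $\Phi(x)=\Psi(x,\dots,x)$. We write $\e^{-t\theta}=(\e^{-t\theta_i})_{i\in S}$. Finally, let $\Pi_{s,G}$ be the prior that chooses $S$ uniformly and draws $(\theta_i)_{i\in S}$ independently from $G$.

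\begin{lemma}\label{lem:risk}
For $\theta\in\Theta[s]$,
\begin{equation}\label{eq:risk}
R(\theta,\hat q[(q_k),\tau])=\underbrace{\sum_{i\in S}\E\rho(\theta_i,q_{K_{-i}})}_{R_1}
+\underbrace{\Psi(\e^{-r\theta})-\Psi(\e^{-T\theta})}_{R_2}
+\underbrace{\E\log\frac{\tau_s(N\mid K)}{\tau(N\mid K)}}_{R_3}.
\end{equation}
For $G\neq\delta_0$, the Bayes risk of $\Pi_{s,G}$ is the right side of
\begin{equation}\label{eq:lower}
\cR(n,s)\ge sB(G)+\Phi(u_G)-\Phi(v_G).
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:Psi}
Let $x\in(0,1]$, $\mathbf x\in[0,1]^S$ and $\bar x=s^{-1}\sum_ix_i$.
\begin{itemize}
\item[(a)] We have $mL\le\psi(m)\le mL+s$ for $0\le m\le s$, and
\[
L\le\Phi'(x)/s\le\ell(x)\le\Phi'(x)/s+\log\{1+1/(sx)\}.
\]
\item[(b)] $|\Psi(\mathbf x)-\Phi(x)-\Phi'(x)(\bar x-x)|\le(3/x)\sum_i(x_i-x)^2$.
\item[(c)] If $s\to\infty$, $\eta\to0$, $x\to x_*\in(0,1)$ and $s^{-1}\sum_i|x_i-x|\to0$, then
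\[
\Psi(\mathbf x)=s\int_0^x\ell+s\ell(x)(\bar x-x)-\frac{\log(2\pi sx_*)+1-x_*}{2}+O\big(s(\bar x-x)^2\big)+o(1).
\]
\end{itemize}
\end{lemma}

In particular, \eqref{eq:lower} with $G=\delta_\nu$ gives, for all $n$, $s$ and $r$,
\begin{equation}\label{eq:crude}
\cR(n,s)\ge\cC sL .
\end{equation}

\subsection{Proof of Theorem \ref{thm:all}}

For $\Lambda\ge\nu$, take $G$ and $\pi=\pi^\Lambda$ from Lemma \ref{lem:equalizer} with $\chi=0$. Then $G\ne\delta_0$, because two-point priors have positive Bayes risk. Let $\beta_\infty\le\beta(\eta)$ be the increasing limit of $B(\pi^\Lambda)$ as $\Lambda\to\infty$.

\subsubsection*{Step 1: Lower bound}

Write $u=u_G$, $v=v_G$ and $t=\log(u/v)$. Lemma \ref{lem:Psi}(a) gives $\Phi'(x)\ge s\ell(x)-1/x$. By \eqref{eq:sparse} and \eqref{eq:lower},
\[
\cR(n,s)\ge nB(\pi)-t .
\]
We show that $t\le6\nu$. We may assume $t>\nu$, and we put $z=\nu/t$. The posterior under $G$ is stochastically increasing in $x$. Together with Jensen's inequality, this gives
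\[
\sum_yq_G(y\mid x)z^y=\E_G[\e^{-(1-z)\lambda}\mid X=x]\le\E_G[\e^{-(1-z)\lambda}\mid X=0]\le(v/u)^{1-z}.
\]
Apply the inequality $\KL(P\|Q)\ge\E_Pg-\log\E_Q\e^g$ with $g(y)=y\log z$. It yields
\[
\rho_G(\nu)\ge t-\nu-\nu\log(t/\nu).
\]
Let $a=\ell(u)$ and $b=\ell(v)$, so that $0\le a\le b\le a+t$. By \eqref{eq:flat}, \eqref{eq:sparse} and Lemma \ref{lem:equalizer},
\[
\rho_G(\nu)+a\cC-tv_*\le\rho_\pi(\nu)\le B(G)+au-bv\le\nu+a\cC .
\]
Since $v_*<1/\e$, the ratio $w=t/\nu$ satisfies $(1-1/\e)w-\log w\le2$. The left side exceeds $2$ at $w=6$ and increases thereafter. Hence $t\le6\nu$, and $\cR(n,s)\ge n\beta_\infty-6\nu$.

\subsubsection*{Step 2: Upper bound}

Lemma \ref{lem:equalizer} gives $(1-\eta)\rho_\pi(0)+\eta\rho_\pi(\lambda)\le\beta_\infty$ for $\lambda\le\Lambda$. Along a subsequence $\Lambda\to\infty$, the rules $q_\pi$ converge pointwise. Fatou's lemma, applied to $-\log q_\pi\ge0$, followed by normalization, produces a rule $q$ with
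\[
(1-\eta)\rho(0,q)+\eta\rho(\lambda,q)\le\beta_\infty\qquad\text{for all }\lambda\ge0 .
\]
Integrating against an arbitrary slab shows that $\beta(\eta)=\beta_\infty$. Using $q$ in every coordinate shows that $\cR(n,s)\le n\beta_\infty$. \qed

\subsection{Proof of Theorem \ref{thm:explicit}}

Consider any sequence $(n,s)$ with $\eta\to0$. Let $\lambda_0$ attain $\cR_0=\cR_0(n,s)$, and put $u_0=\e^{-r\lambda_0}$ and $v_0=\e^{-T\lambda_0}$. Lemma \ref{lem:Psi}(a) gives $\Phi(x)=sxL+O(s)$ uniformly in $x$, so $\lambda_0\to\nu$. It also gives $\Phi'/s=L+O(1)$ near $u_*$ and $v_*$.

Fix $\gamma>0$, and let $\varepsilon=\eta^\gamma$ and $l=\gamma L$. For $t\in\{r,T\}$ and $Z_t\sim\mathrm{Po}(t\lambda)$, put
\[
\Upsilon_t(\lambda)=\E\min\{-\log\po_{t\lambda_0}(Z_t),\,l\}.
\]
The variable $-\log\po_{t\lambda_0}(Z_t)$ is bounded in probability for bounded $\lambda$. As $\lambda\to\infty$, Stirling's formula shows that its ratio to $t\lambda\log\lambda$ tends to one in probability. Therefore
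\begin{equation}\label{eq:Ups}
(\lambda\log^+\lambda)/l\to x\in[0,\infty]\quad\text{implies}\quad\Upsilon_t(\lambda)/l\to\min\{tx,1\}.
\end{equation}

\subsubsection*{Step 1: Lower bound}

Let $\gamma>u_*$. Define $\lambda_1$ by $\lambda_1\log\lambda_1=l/T$, and let $G=(1-\varepsilon)\delta_{\lambda_0}+\varepsilon\delta_{\lambda_1}$. We have $f_{G,T}\le\po_{T\lambda_0}+\varepsilon$ and $f_{G,r}\ge\po_{r\lambda_0}/2$. By \eqref{eq:rho} and \eqref{eq:Ups},
\[
\rho_G(\lambda_1)\ge\Upsilon_T(\lambda_1)-H(T\lambda_1)-\KL(\po_{r\lambda_1}\|\po_{r\lambda_0})-2\log2=\{1-r/T+o(1)\}\,l .
\]
Thus $B(G)\ge\varepsilon L\{\gamma/T+o(1)\}$. Also $u_G=u_0-\varepsilon\{u_*+o(1)\}$ and $v_G=v_0-\varepsilon\{v_*+o(1)\}$, so
\[
\Phi(u_G)-\Phi(v_G)=\cR_0-s\varepsilon L\{\cC+o(1)\}.
\]
Since $\cC=u_*/T<\gamma/T$, inequality \eqref{eq:lower} gives $\cR(n,s)-\cR_0\ge s\eta^\gamma$ eventually.

\subsubsection*{Step 2: Upper bound}

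Let $\gamma<u_*$ and $G=\delta_{\lambda_0}+\varepsilon\Leb$. We need two bounds on $\rho_G$. First, \eqref{eq:rho} gives $\rho_G\le\Upsilon_T-\Upsilon_r+C$. Since $\min\{Tx,1\}-\min\{rx,1\}\le1/T$, applying \eqref{eq:Ups} along subsequences yields
\begin{equation}\label{eq:far}
\sup_\lambda\rho_G(\lambda)\le\{\gamma/T+o(1)\}L .
\end{equation}
Second, $q_G(y\mid x)\ge\po_{\lambda_0}(y)/[1+\varepsilon/\{r\,\po_{r\lambda_0}(x)\}]$. Fix $p\in(0,1)$ and $\Lambda<\infty$. We have $\log(1+z)\le z^p/p$, and $\E_\lambda\po_{r\lambda_0}(X)^{-p}$ is bounded for $\lambda\le\Lambda$. Hence
\begin{equation}\label{eq:near}
\rho_G(\lambda)\le(\lambda-\lambda_0)^2/\lambda_0+C\varepsilon^p\qquad(\lambda\le\Lambda).
\end{equation}

Let $g(y)=1-\e^{-ry}-(r/T)(1-\e^{-Ty})$. Since $g'=r\varphi$, we have $g(y)\ge c\min\{y^2,1\}$ on the real line, and $g$ increases to $1/T$ on $[0,\infty)$. Stationarity at $\lambda_0$ gives $ru_0\Phi'(u_0)=Tv_0\Phi'(v_0)$, and so
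\[
\Phi'(u_0)(\e^{-r\lambda}-u_0)-\Phi'(v_0)(\e^{-T\lambda}-v_0)=-u_0\Phi'(u_0)\,g(\lambda-\lambda_0).
\]
Apply Lemma \ref{lem:Psi}(b) at $u_0$ and $v_0$. The remainders are at most $C\sum_ig(\theta_i-\lambda_0)$. By \eqref{eq:risk}, uniformly in $\theta\in\Theta[s]$,
\[
R(\theta,\hat q_s[q_G])\le\cR_0+\sum_{i\in S}\big[\rho_G(\theta_i)-\{u_*+o(1)\}L\,g(\theta_i-\lambda_0)\big].
\]
Choose $\Lambda>2\nu$ with $u_*g(\Lambda-2\nu)>\gamma/T$. Eventually, the summands with $\theta_i>\Lambda$ are negative by \eqref{eq:far}, and the others are at most $C\varepsilon^p$ by \eqref{eq:near}. Thus $\cR(n,s)\le\cR_0+Cs\eta^{\gamma p}$. The exponent $\gamma p$ can be taken arbitrarily close to $u_*$. \qed

\subsection{Proofs of Theorems \ref{thm:vanishing} and \ref{thm:adaptive}}

\subsubsection{Supporting lemmas: least favorable slabs}

Let $\xi(\lambda)=(\e^{-r\lambda},-\e^{-T\lambda})$ and $\xi_G=(u_G,-v_G)$. For $\alpha=(a,b)$, define
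\[
V(\alpha)=\sup_G\{B(G)+\langle\alpha,\xi_G\rangle\}.
\]
We work in the half-strip $\cZ=\{a\ge a_0,\ |a-b|\le\nu+3\}$, where $a_0$ is a large constant.

\begin{lemma}\label{lem:slab}
For $\alpha\in\cZ$ there is a maximizer $G=G_\alpha$ with the following properties.
\begin{itemize}
\item[(a)] The function $d(\lambda)=V(\alpha)-\rho_G(\lambda)-\langle\alpha,\xi(\lambda)\rangle$ is nonnegative on $[0,\infty)$ and vanishes $G$-almost everywhere.
\item[(b)] $|V(\alpha)-\cC a|\le C$ and $\int(\cC-\varphi)\,dG\le C/a$. In particular, $G\to\delta_\nu$ weakly as $a\to\infty$.
\item[(c)] With $f=f_{G,r}$, for each integer $m\ge0$ there is $C_m$, independent of $\alpha$, such that
\[
\sum_{j\ge k}(j+1)^mf(j)\le C_m(k+1)^{C_m}f(k)\qquad(k\ge0).
\]
\end{itemize}
\end{lemma}

The next lemma is the key to both theorems.

\begin{lemma}\label{lem:stability}
The Lipschitz constant of $\alpha\mapsto\xi_{G_\alpha}$ on $\cZ\cap\{a\ge a_1\}$ tends to zero as $a_1\to\infty$.
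\end{lemma}

\begin{lemma}\label{lem:fixed}
For all small $\eta$ there is $\alpha(\eta)=(L+r\nu,L+T\nu)+o(1)$ such that $G=G_{\alpha(\eta)}$ satisfies
\[
\alpha(\eta)=(\ell_\eta(u_G),\ell_\eta(v_G)),\qquad
\beta(\eta)=\eta\Big\{B(G)+\int_{v_G}^{u_G}\ell_\eta\Big\}.
\]
The function $x(\eta)=\eta(1-u_G)$ is continuous, and
\[
|\alpha(\eta)-\alpha(\eta')|\le C|\log(\eta/\eta')|\le2C|\log\{x(\eta)/x(\eta')\}| .
\]
\end{lemma}

\subsubsection{Proving the theorems}

Throughout, $\eta\to0$, $\alpha=\alpha(\eta)$, $G=G_\alpha$, $u=u_G$ and $v=v_G$. We assume $s\to\infty$ unless stated otherwise.

\medskip\noindent\textit{Step 1: Lower bound on $\cR(n,s)$.}
By Lemma \ref{lem:Psi}(c), the Bayes risk of $\Pi_{s,G}$ equals
\begin{equation}\label{eq:Bayes}
s\Big\{B(G)+\int_v^u\ell\Big\}-\frac12\log\frac{u_*}{v_*}+\frac{u_*-v_*}2+o(1).
\end{equation}
By Lemma \ref{lem:fixed}, this is $n\beta(\eta)-\cD+o(1)$.

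\medskip\noindent\textit{Step 2: Construction.}
Let $\eta_k$ solve $x(\eta_k)=(k+1)/n$. For large $n$ and all $k\le s$, a solution exists and is $O(\eta)$. When there is no solution, let $\eta_k$ be any small fixed number. For $m\in\mathbb Z^2$, put
\[
\alpha_k=\alpha(\eta_k)+\frac{m}{\sqrt{k+1+|m|^2}}\in\cZ .
\]
Let $q_k,u_k,v_k$ be $q_G,u_G,v_G$ with $G$ replaced by $G_{\alpha_k}$. Then $\zeta_k=v_k/u_k$. Define
\[
p_k=\frac{1-u_k}{1-v_k},\qquad\tau^\circ(j\mid k)=\binom{k+j}{j}p_k^{k+1}(1-p_k)^j .
\]
Let $\hat q^{\,m}=\hat q[(q_k),\tau]$, where $\tau=\tau_s$ if $s$ is known and $\tau=\tau^\circ$ if it is not. Put $\iota=0$ in the first case and $\iota=1$ in the second.

Let $\hat q^{\,\flat}$ be the density built from the constant sequence of rules $q_{\Leb}$ and the kernel $\tau(j\mid k)=2^{-j-1}$. By \eqref{eq:flat}, \eqref{eq:risk} and Lemma \ref{lem:Psi}(a), for every $s\ge1$,
\begin{equation}\label{eq:backup}
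R(\theta,\hat q^{\,\flat})\le L\sum_{i\in S}\varphi(\theta_i)+Cs .
\end{equation}
Fix $\epsilon>0$. Let $\hat q_\epsilon$ be a mixture with fixed weights: $\e^{-\epsilon}$ on $\hat q^{\,0}$, at least $c(1+|m|)^{-3}$ on each $\hat q^{\,m}$, and at least $c$ on $\hat q^{\,\flat}$. For $\iota=1$ it does not depend on $s$. Its risk is at most the risk of any component plus the logarithm of the inverse weight of that component. For bounded $s$, the excess $\mathcal E(\hat q_\epsilon;n,s)$ is therefore bounded, by \eqref{eq:crude} and \eqref{eq:backup}.

\medskip\noindent\textit{Step 3: Risk of $\hat q^{\,m}$.}
Consider a sequence $\theta\in\Theta[s]$ such that
\begin{equation}\label{eq:conc}
s^{-1}\sum_{i\in S}\{\cC-\varphi(\theta_i)\}\to0 .
\end{equation}
Then $s^{-1}\sum_{i\in S}|\xi(\theta_i)-\xi_G|\to0$. Put
\[
\Delta=s^{-1}\sum_{i\in S}\xi(\theta_i)-\xi_G,\qquad D=\sqrt s\,|\Delta| .
\]
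Let $m$ be a sequence with $|m|=o(\sqrt s)$ and $\langle m,\Delta\rangle\ge0$. Write $\varrho$ for any term of the form $o(1)(1+D^2+|m|^2)$. We claim that
\begin{equation}\label{eq:component}
R(\theta,\hat q^{\,m})\le n\beta(\eta)-\cD+\iota\cA+C(D+D^2)-\tfrac12\sqrt s\,\langle m,\Delta\rangle+\varrho ,
\end{equation}
where $C$ depends only on $r$.

Let $\Omega$ be the event that $M$ and $M'$ are within $s^{3/4}$ of their means. By Hoeffding's inequality, $\Omega^c$ has probability at most $4\e^{-2\sqrt s}$. Quantities bounded by a power of $s$ thus contribute $o(1)$ on $\Omega^c$. On $\Omega$ we have $M/s\to u_*$ and $M'/s\to v_*$ uniformly.

Let $h(k)=\alpha_k-\alpha$. Lemma \ref{lem:fixed} gives
\[
|\alpha(\eta_K)-\alpha|\le C\Big|\log\frac{K+1}{s(1-u)}\Big|,\qquad |h(K_{-i})-h(K)|\le\frac C{K+1}.
\]
For the second bound we also used that the derivative of $m/\sqrt{k+1+|m|^2}$ in $k$ has norm at most $1/(k+1)$. Since $\E\{K-s(1-u)\}^2\le s(1+D^2)$, splitting on $\Omega$ yields
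\begin{equation}\label{eq:h}
\E\frac1{K+1}\le\frac Cs,\qquad s\E|h(K)|^2\le C(1+D^2+|m|^2).
\end{equation}

\emph{The term $R_1$.} Write $\xi_k=(u_k,-v_k)$. The definition of $V$ and Lemma \ref{lem:stability} give, uniformly in $k\le s$,
\[
V(\alpha_k)\le V(\alpha)+\langle h(k),\xi_k\rangle\le B(G)+\langle\alpha_k,\xi_G\rangle+o(1)|h(k)|^2 .
\]
By Lemma \ref{lem:slab}(a), for all $\lambda$,
\[
\rho(\lambda,q_k)\le B(G)-\langle\alpha+h(k),\xi(\lambda)-\xi_G\rangle+o(1)|h(k)|^2 .
\]
Take $\lambda=\theta_i$ and $k=K_{-i}$, take expectations, and sum over $S$. Replacing $h(K_{-i})$ by $h(K)$ in the linear term costs at most $Cs^{-1}\sum_i|\xi(\theta_i)-\xi_G|=o(1)$. Therefore
\begin{align*}
R_1&\le sB(G)-s\langle\alpha,\Delta\rangle-s\langle\E h(K),\Delta\rangle+\varrho\\
&\le sB(G)-s\langle\alpha,\Delta\rangle+CD(1+D)-\tfrac12\sqrt s\,\langle m,\Delta\rangle+\varrho .
\end{align*}
The last line uses \eqref{eq:h} with $m=0$, and the bound $K+1+|m|^2\le4s$.

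\emph{The term $R_2$.} Since $\alpha=(\ell(u),\ell(v))$, Lemma \ref{lem:Psi}(c) gives
\[
R_2=s\int_v^u\ell+s\langle\alpha,\Delta\rangle-\cD+O(D^2)+o(1).
\]

\emph{The term $R_3$.} It vanishes for $\iota=0$, so let $\iota=1$. Put
\[
\zeta=\frac vu,\qquad p=\frac{1-u}{1-v},\qquad\sigma_1^2=\cC\frac{v_*}{u_*},\qquad\sigma_2^2=\cC\frac{1-v_*}{1-u_*}.
\]
Uniformly in $k\le s$, the quantity $|\zeta_k-\zeta|+|p_k-p|$ tends to zero by Lemma \ref{lem:slab}(b), and it is $o(1)|h(k)|$ by Lemma \ref{lem:stability}. Note that $\tau^\circ(j\mid k)=p_k\bin(j;k+j,1-p_k)$. Stirling's formula and a second-order expansion of the binary relative entropy give, uniformly on $\Omega$,
\begin{align*}
-\log\tau_s(N\mid K)&=\frac12\log(2\pi s\sigma_1^2)+\{1+o(1)\}\frac{\{N-M(1-\zeta_K)\}^2}{2s\sigma_1^2}+o(1),\\
-\log\tau^\circ(N\mid K)&=\frac12\log(2\pi s\sigma_2^2)+\{1+o(1)\}\frac{\{N-K(1-p_K)/p_K\}^2}{2s\sigma_2^2}+o(1).
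\end{align*}
The variables $N-M(1-\zeta)$ and $N-K(1-p)/p$ are sums over $S$ of independent bounded terms. Their means are $O(\sqrt sD)$. By \eqref{eq:conc}, their variances divided by $s$ tend to
\[
u_*\cdot\frac{v_*}{u_*}\cdot\frac{\cC}{u_*}=\sigma_1^2\qquad\text{and}\qquad\cC+\frac{\cC^2}{1-u_*}=\sigma_2^2 .
\]
Using \eqref{eq:h} to pass from $(\zeta,p)$ to $(\zeta_K,p_K)$, we find that each of the two quadratic terms has expectation $\frac12+O(D^2)+\varrho$ on $\Omega$. On $\Omega^c$, the integrand of $R_3$ is at most $-\log\tau^\circ(N\mid K)\le Cs$. Hence
\[
R_3\le\tfrac12\log(\sigma_2^2/\sigma_1^2)+CD^2+\varrho=\cA+CD^2+\varrho .
\]
Adding the three terms proves \eqref{eq:component}.

\medskip\noindent\textit{Step 4: Upper bounds.}
We show that every sequence $\theta\in\Theta[s]$ satisfies
\begin{equation}\label{eq:goal}
\limsup\{R(\theta,\hat q_\epsilon)-n\beta(\eta)+\cD-\iota\cA\}\le\epsilon .
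\end{equation}
By passing to subsequences, it suffices to treat three cases.

If the left side of \eqref{eq:conc} is bounded away from zero, use $\hat q^{\,\flat}$. By \eqref{eq:backup} and $n\beta(\eta)\ge\cC sL$, the expression in braces tends to $-\infty$.

If \eqref{eq:conc} holds and $D\to0$, use \eqref{eq:component} with $m=0$.

Finally, suppose that \eqref{eq:conc} holds and $D\ge D_0>0$. Fix $\Lambda\ge1/D_0$, and let $m$ be a lattice point nearest to $\Lambda\sqrt s\,\Delta$. Then $|m|\le\Lambda D+1=o(\sqrt s)$ and $\sqrt s\,\langle m,\Delta\rangle\ge\Lambda D^2-D\ge0$. The mixture weight costs at most $C+3\log(2+\Lambda)+3D$. So the expression in braces is at most
\[
C(1+D^2)+3\log(2+\Lambda)-\tfrac12\Lambda D^2+o(1)(1+D^2),
\]
with $C$ independent of $\Lambda$. For large $\Lambda$, this is eventually negative.

This proves \eqref{eq:goal}. The case $\iota=0$, together with Step 1, gives Theorem \ref{thm:vanishing}. The case $\iota=1$ then gives Theorem \ref{thm:adaptive}(a), and hence the upper bound in (b).

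\medskip\noindent\textit{Step 5: Lower bound on the price of adaptation.}
Let $s=s_n$, fix $w\ge1$, and put $W=\lceil w\sqrt s\,\rceil$. Draw $\sigma$ uniformly from $\{s,\dots,s+W-1\}$, and then draw $\theta$ from $\Pi_{\sigma,G}$. The slab $G=G_{\alpha(s/n)}$ is the same for all $\sigma$.

We first check that $G$ is nearly least favorable for every $\sigma$. Let $\alpha'=\alpha(\sigma/n)$ and $G'=G_{\alpha'}$. Lemmas \ref{lem:stability} and \ref{lem:fixed} give $|\alpha'-\alpha|=O(s^{-1/2})$ and $|\xi_{G'}-\xi_G|=o(s^{-1/2})$. Optimality of $G$ gives $B(G')-B(G)\le-\langle\alpha,\xi_{G'}-\xi_G\rangle$. Hence
\[
B(G')+\int_{v_{G'}}^{u_{G'}}\ell_{\sigma/n}-B(G)-\int_v^u\ell_{\sigma/n}
\le\langle\alpha'-\alpha,\xi_{G'}-\xi_G\rangle+C|\xi_{G'}-\xi_G|^2=o(1/s).
\]
By Theorem \ref{thm:vanishing} and the expansion \eqref{eq:Bayes} with $\sigma$ in place of $s$, the Bayes risk of $\Pi_{\sigma,G}$ is at least $\cR(n,\sigma)-o(1)$, uniformly in $\sigma$.

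The Bayes risk of the mixed prior is the conditional mutual information
\[
I(\theta;Y\mid X)=I(\sigma;Y\mid X)+I(\theta;Y\mid X,\sigma).
\]
The last term is the average Bayes risk of $\Pi_{\sigma,G}$. Also, the law of $X$ given $K$ does not depend on $\sigma$. Thus, uniformly in $\hat q$,
\[
\max_\sigma\mathcal E(\hat q;n,\sigma)\ge I(\sigma;Y\mid X)-o(1)\ge I(\sigma;K')-I(\sigma;K)-o(1).
\]
Given $\sigma$, the variables $K$ and $K'$ are binomial with success probabilities $1-u$ and $1-v$. Their conditional entropies are
\[
\tfrac12\log\{2\pi\e su_*(1-u_*)\}+o(1)\qquad\text{and}\qquad\tfrac12\log\{2\pi\e sv_*(1-v_*)\}+o(1).
\]
Since $\sum_{j\ge k}\bin(k;j,1-v)=1/(1-v)$, the entropy of $K'$ is at least $\log\{W(1-v)\}$. To bound the entropy of $K$, compare its law with the density proportional to $\exp\{-\mathrm{dist}(k,J)/\sqrt{ws}\}$, where $J=[(1-u)s,(1-u)(s+W)]$. As $\E\,\mathrm{dist}(K,J)\le\sqrt s$ eventually, this entropy is at most
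\[
\log\{(1-u)W+2\sqrt{ws}+3\}+w^{-1/2}\le\log\{W(1-u)\}+Cw^{-1/2}.
\]
Consequently,
\[
I(\sigma;K')-I(\sigma;K)\ge\log\frac{1-v_*}{1-u_*}+\frac12\log\frac{u_*(1-u_*)}{v_*(1-v_*)}-\frac C{\sqrt w}-o(1)=\cA-\frac C{\sqrt w}-o(1).
\]
Letting $n\to\infty$ and then $w\to\infty$ finishes the proof. \qed

\section{Proofs of auxiliary lemmas}\label{sec:aux}

\begin{proof}[Proof of Lemma \ref{lem:equalizer}]
By \eqref{eq:rho}, $B(\pi)$ is the difference of the entropies of $f_{\pi,T}$ and $f_{\pi,r}$, plus the integral of a continuous function. For $k\ge T\Lambda$, both marginals are at most $\po_{T\Lambda}(k)$. So the functional is weakly continuous and attains its maximum $A$.

Replace a maximizer $G$ by $(1-\varepsilon)G+\varepsilon\delta_\lambda$, and call the resulting prior $\pi_\varepsilon$. Since $\int\rho_{\pi_\varepsilon}d\pi\ge B(\pi)$,
\[
A\ge(1-\varepsilon)A+\varepsilon\{(\eta^{-1}-1)\rho_{\pi_\varepsilon}(0)+\rho_{\pi_\varepsilon}(\lambda)+\chi(\lambda)\}.
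\]
The expression in braces is thus at most $A$. Let $\varepsilon\to0$ and apply Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:risk}]
Almost surely under $\theta$,
\[
\hat q(Y;X)=\prod_{i\in S}q_{K_{-i}}(Y_i\mid X_i)\cdot\frac{\tau(N\mid K)}{\tau_s(N\mid K)}\cdot\binom MN\Big/\binom{n-K}N .
\]
The ratio of binomial coefficients is $\exp\{\psi(M')-\psi(M)\}$, and $K_{-i}$ is independent of $(X_i,Y_i)$. This gives \eqref{eq:risk}.

Under $\Pi_{s,G}$ and given $X$, the set $S$ is uniform among the $s$-sets containing the support of $X$. Given $S$ too, its coordinates have independent predictive densities $q_G(\cdot\mid X_i)$. So the Bayes predictive density is $\hat q_s[q_G]$. Integrating \eqref{eq:risk} gives the Bayes risk, because $\Psi$ is affine in each argument.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:Psi}]
(a) For $m<s$ we have $\psi(m+1)-\psi(m)=\log\{1+(n-s)/(m+1)\}\ge L$. Also $\psi(m)\le m\log(\e n/m)\le mL+s$. If $J$ is binomial$(s-1,x)$, then
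\[
\Phi'(x)=s\,\E\log\{1+(n-s)/(J+1)\}\ge sL .
\]
The logarithm is concave in $1/(J+1)$, whose mean is at most $1/(sx)$. This gives $\Phi'\le s\ell$. It is convex in $J+1$, whose mean is at most $sx+1$. This gives the last inequality.

(b) The Hessian of $\Psi$ has zero diagonal. Its $(i,j)$ entry is the expected second difference of $\psi$ at $J_{-ij}$, the Bernoulli sum $J$ with two terms removed. The second difference at $m$ lies in $[-1/(m+1),0]$. So the entry is at most, in absolute value,
\[
\E\frac1{J_{-ij}+1}\le\E\frac3{J+1}=3\int_0^1\prod_k(1-tx_k)\,dt\le\frac3{\sum_kx_k}.
\]
At the point $(1-t)(x,\dots,x)+t\mathbf x$, the coordinates sum to at least $(1-t)sx$. The integral form of the Taylor remainder is therefore at most $3(\sum_i|x_i-x|)^2/(sx)$. Now use the Cauchy--Schwarz inequality.

(c) Let $\tilde\psi(m)=s\int_0^{m/s}\ell=\int_0^m\log\{1+(n-s)/t\}\,dt$. Uniformly for $|m-s\bar x|\le s^{3/4}$, Stirling's formula and differentiation give
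\[
\psi(m)=\tilde\psi(m)-\tfrac12\log(2\pi sx_*)+o(1),\qquad\tilde\psi''(m)=-\{1+o(1)\}/(sx_*).
\]
The second estimate also holds between $sx$ and $m$. The sum $J$ leaves this range with probability at most $2\e^{-2\sqrt s}$. By (a), $\psi(m)-\tilde\psi(sx)-\ell(x)(m-sx)=O(s)$ for all $m\le s$. Expand $\tilde\psi$ at $sx$ and use
\[
\E(J-sx)^2=s^2(\bar x-x)^2+s\{x_*(1-x_*)+o(1)\}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:slab}]
First let $G$ be a maximizer on $[0,\Lambda]$, $\Lambda\ge2\nu$, with value $A$. This is Lemma \ref{lem:equalizer} with $\eta=1$. All constants below are independent of $\Lambda$. Comparison with $\delta_\nu$ and \eqref{eq:flat} give
\[
\cC a-C\le A\le a\int\varphi\,dG+C .
\]
This is (b) with $A$ in place of $V(\alpha)$. In particular, $G([\nu/2,2\nu])\ge1/2$ if $a_0$ is large. With $\mu_t(k)=\int\lambda^k\e^{-t\lambda}dG\le k!/t^k$ for $t\in\{r,T\}$, it follows that
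\begin{equation}\label{eq:moments}
|\log\mu_t(k)|\le C(k+1)^2,\qquad f(k)\ge\e^{-C(k+1)^2}.
\end{equation}
Since $q_G(y\mid x)=\mu_T(x+y)/\{y!\,\mu_r(x)\}$, we also have
\begin{equation}\label{eq:entire}
\rho_G(\lambda)=\lambda\log\lambda-\lambda-\E_\lambda\log\mu_T(Z)+\E_\lambda\log\mu_r(X).
\end{equation}

To prove (c), split $G=G_1+G_2$ into its parts on $[0,k/r]$ and $(k/r,\infty)$, and split $f=f_1+f_2$ accordingly. For $k$ above a constant $k_0$, the equalizer property gives $\rho_G\ge A-a\e^{-k}\ge\nu+1$ almost everywhere under $G_2$. Let $|G_2|$ be the mass of $G_2$. If $|G_2|>0$, then $q_G(y\mid x)\ge q_{G_2}(y\mid x)f_2(x)/f(x)$, and $\int\rho_{G_2}dG_2\le\nu|G_2|$ by \eqref{eq:flat}. Hence
\begin{equation}\label{eq:overlap}
|G_2|\le\sum_jf_2(j)\log\{f(j)/f_2(j)\}.
\end{equation}
If $\mu\le k\le j$ or $j\le k\le\mu$, then $\po_\mu(j)/\po_\mu(k)\le\po_k(j)/\po_k(k)$. Also $\po_k(k)\ge1/(\e\sqrt k)$. So both $\sum_{j>k}f_1(j)$ and $y_2=\sum_{j\le k}f_2(j)$ are at most $y=\e\sqrt k\,f(k)$.

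In \eqref{eq:overlap}, the terms with $j>k$ sum to at most $\sum_{j>k}f_1(j)\le y$. By the log-sum inequality, the others sum to at most $y_2\log(1/y_2)\le y\log\{\e/f(k)\}$. The tail $\bar f(k)=\sum_{j\ge k}f(j)$ is at most $2y+|G_2|$. Therefore
\begin{equation}\label{eq:tail}
\bar f(k)\le C\sqrt{k+1}\,f(k)\log\{\e/f(k)\}.
\end{equation}
By \eqref{eq:moments}, this also holds for $k\le k_0$.

Put $z_k=f(k)/\bar f(k)$ and $l_k=\log\{\e/\bar f(k)\}$. Then \eqref{eq:tail} gives $1\le C\sqrt{k+1}\,z_k^{3/4}l_k$, and thus
\[
l_{k+1}-l_k\ge z_k\ge c(k+1)^{-2/3}l_k^{-4/3}.
\]
So $l_{k+1}^{7/3}-l_k^{7/3}\ge c(k+1)^{-2/3}$, and summation gives $\bar f(k)\le C\exp(-ck^{1/7})$. Split the sum in (c) at $j=C_m'(k+1)^{14}$. For large $C_m'$, the upper part is at most $f(k)$ by \eqref{eq:moments}. The lower part is at most a polynomial in $k$ times $f(k)$, by \eqref{eq:moments} and \eqref{eq:tail}. This proves (c).

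Now let $\Lambda\to\infty$. By (c) with $k=0$, the maximizers have bounded means. Along a subsequence they converge weakly to a probability measure $G_\alpha$, and their values converge to a limit $A_\infty$. The risks converge locally uniformly, by \eqref{eq:moments} and \eqref{eq:entire}. So (a)--(c) and \eqref{eq:moments} pass to the limit, with $A_\infty$ in place of $V(\alpha)$. Integrating (a) against $G_\alpha$ and against an arbitrary prior shows that $G_\alpha$ is a maximizer and $A_\infty=V(\alpha)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:stability}]
Take any sequences $\alpha,\alpha'\in\cZ$ with $a,a'\to\infty$. Write $G,f,d$ for the objects attached to $\alpha$, and $G',f'$ for those attached to $\alpha'$. Both priors converge to $\delta_\nu$. Define $\delta\ge0$ by
\begin{equation}\label{eq:delta}
\begin{split}
\delta^2&=V(\alpha)-B(G')-\langle\alpha,\xi_{G'}\rangle\\
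&=\int d\,dG'+\sum_xf'(x)\,\KL\big(q_{G'}(\cdot\mid x)\,\|\,q_G(\cdot\mid x)\big).
\end{split}
\end{equation}
Optimality of $G'$ gives $\delta^2\le\langle\alpha'-\alpha,\xi_{G'}-\xi_G\rangle$. So it suffices to prove that
\begin{equation}\label{eq:target}
|\xi_{G'}-\xi_G|\le o(1)\,\delta .
\end{equation}
We will write $\e^{-t\lambda}-\e^{-t\nu}$ as a function that vanishes on the support of $G$, plus a small remainder. The two terms in \eqref{eq:delta} control these two parts.

Call a sequence of complex functions of nonnegative integer arguments \emph{tame} if it converges pointwise and is bounded by a fixed polynomial. Limits are marked by the subscript $0$. If $g$ is tame, we also call the entire functions
\[
F(z)=\e^{-Tz}\sum_kg(k)(Tz)^k/k!
\]
tame. They converge locally uniformly, and $F(\lambda)=\E_\lambda g(Z)$. Multiplication by $z$ replaces $g(k)$ by $kg(k-1)/T$. Differentiation replaces it by $T\{g(k+1)-g(k)\}$. If $F(z_1)=0$ along a convergent sequence $z_1$, division by $z-z_1$ replaces it by
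\[
T\sum_{j\ge0}g(k+1+j)(Tz_1)^j\frac{k!}{(k+1+j)!}.
\]
All three operations preserve tameness. We write $\|\cdot\|_2$ for the $L^2$ norm under $\lambda=\nu$.

\medskip\noindent\textit{Step 1: Tame test functions.}
We show that every tame $F$ satisfies
\begin{equation}\label{eq:test}
\Big|\int F\,d(G'-G)\Big|\le\{C\|g_0\|_2+o(1)\}\,\delta,
\end{equation}
where $C$ depends only on $r$. Let
\[
\bar g(x)=\sum_yq_G(y\mid x)g(x+y),\qquad\mu=\sum_xf(x)\bar g(x)=\int F\,dG .
\]
The mean of $q_G(\cdot\mid x)$ is $\hat\lambda(x)=(x+1)f(x+1)/\{rf(x)\}$. Define
\begin{align*}
\omega(x)&=\frac r{(x+1)f(x+1)}\sum_{j>x}f(j)\{\bar g(j)-\mu\},\\
w(x,y)&=g(x+y)-\bar g(x)+\{y-\hat\lambda(x)\}\omega(x).
\end{align*}
The $m$-th factorial moment of $q_G(\cdot\mid x)$ is $(x+m)!f(x+m)/\{x!\,r^mf(x)\}$. Lemma \ref{lem:slab}(c) therefore shows that $\bar g$, $\omega$ and $w$ are tame.

Clearly $\sum_yq_G(y\mid x)w(x,y)=0$. Moreover,
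\[
\E_\lambda[Y\omega(X)]=\E_\lambda[X\omega(X-1)]/r,\qquad x\omega(x-1)/r-\hat\lambda(x)\omega(x)=\bar g(x)-\mu .
\]
Hence $\E_\lambda w=F(\lambda)-\mu$. By the Cauchy--Schwarz inequality and the bound $\sum(\sqrt P-\sqrt Q)^2\le\KL(P\|Q)$,
\[
\Big|\int F\,d(G'-G)\Big|^2=\Big|\sum_{x,y}f'(q_{G'}-q_G)w\Big|^2\le2\delta^2\sum_{x,y}f'(q_{G'}+q_G)|w|^2 .
\]
The laws $f'q_{G'}$ and $f'q_G$ converge to the law of $(X,Y)$ at $\nu$, and they have bounded moments of all orders. So the last sum tends to $2\|w_0\|_2^2$.

In the limit, $f_0=\po_{r\nu}$. Then $(x+1)f_0(x+1)=r\nu f_0(x)$ and $f_0(x+i)/f_0(x)\le(r\nu)^i/i!$. Minkowski's inequality gives
\[
\|\omega_0\|_2\le\nu^{-1}\sum_{i\ge1}\{(r\nu)^i/i!\}^{1/2}\,\|\bar g_0-\mu_0\|_2\le C\|g_0\|_2 .
\]
Thus $\|w_0\|_2\le\|g_0\|_2+\sqrt\nu\,\|\omega_0\|_2\le C\|g_0\|_2$, which proves \eqref{eq:test}.

Let $\gamma=T/(8\e\nu)$ and $\|F\|_*=\sup_{z\in\mathbb C}|F(z)|\e^{-\gamma|z|^2}$. We have $|\e^{Tz}F_0(z)|\le C\|F_0\|_*\e^{2\gamma|z|^2}$. Cauchy's estimate on $|z|^2=k/(4\gamma)$ and the bound $k!\le k^k$ give $|g_0(k)|^2\po_{T\nu}(k)\le C\|F_0\|_*^2\,2^{-k}$. Therefore
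\begin{equation}\label{eq:norm}
\|g_0\|_2\le C\|F_0\|_* .
\end{equation}

\medskip\noindent\textit{Step 2: Tame functions that vanish on the support of $G$.}
In \eqref{eq:entire}, replace $\log\mu_r(X)$ by its conditional expectation given $Z$. By \eqref{eq:moments} and Lemma \ref{lem:slab}(b),
\[
d(\lambda)=a\{\cC-\varphi(\lambda)\}-\lambda\log\lambda+F_1(\lambda),
\]
where $F_1(\lambda)=\E_\lambda g_1(Z)$ and $|g_1(k)|\le C(k+1)^2$. The combination $d-\lambda d'$ removes the logarithm:
\[
U:=\frac{d-\lambda d'}a=U_0+\frac{\lambda+F_1-\lambda F_1'}a,\qquad U_0=\cC-\varphi+\lambda\varphi'.
\]
Since $\e^{-r\lambda}=\E_\lambda T^{-Z}$ and $\e^{-T\lambda}=\E_\lambda1_{Z=0}$, the function $U$ is tame with limit $U_0$. We have $U_0(0)=\cC$, and $\nu$ is a simple zero of $U_0$ because $U_0'(\nu)=\nu\varphi''(\nu)\ne0$.

Fix $\lambda>0$. The function $y\mapsto d(\lambda+\lambda y)$ is nonnegative on $[-\frac12,\frac12]$, and its second derivative is at most $A=Ca(1+\lambda)^4$. Hence $|\lambda d'(\lambda)|\le d(\lambda)/y+Ay/2$ for $0<y\le\frac12$. Since $d\le V(\alpha)+b$, we may assume that $d\le A/4$. Optimizing over $y$ gives
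\begin{equation}\label{eq:Glaeser}
|U(\lambda)|\le C(1+\lambda)^2\sqrt{d(\lambda)/a}\qquad(\lambda\ge0).
\end{equation}

Fix a polynomial $P$. Fix also a polynomial $Q$ whose zeros, counted with multiplicity, are among the zeros of $U_0$ other than $\nu$. By Hurwitz's theorem there are polynomials $\tilde Q\to Q$ of the same degree that divide $U$. Then $W=PU/\tilde Q$ is tame with limit $PU_0/Q$, and
\[
|W(\lambda)|\le C'(1+\lambda)^{C'}\sqrt{d(\lambda)/a}\qquad(\lambda\ge0),
\]
where $C'$ depends on $P$ and $Q$. Indeed, outside small fixed neighborhoods of the zeros of $Q$, this follows from \eqref{eq:Glaeser}. Inside them, $W$ is bounded, and $d/a$ converges uniformly to $\cC-\varphi$, which is bounded away from zero there. The moments of $G'$ are bounded, so \eqref{eq:delta} yields
\begin{equation}\label{eq:W}
\int W\,dG=0,\qquad\Big|\int W\,dG'\Big|\le O(a^{-1/2})\,\delta .
\end{equation}

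\medskip\noindent\textit{Step 3: Approximation.}
Let $\chi(z)=\e^{-tz}-\e^{-t\nu}$ with $t\in\{r,T\}$. We show that $\|\chi-PU_0/Q\|_*$ can be made arbitrarily small. Since $U_0$ has exponential type, Hadamard's factorization theorem gives
\[
U_0(z)=(z-\nu)\e^{b_0+b_1z}\prod_j(1-z/z_j)\e^{z/z_j},\qquad\sum_j|z_j|^{-2}<\infty .
\]
Let $E_m$ be the product over $j>m$. It tends to $1$ locally uniformly. Since $|(1-z)\e^z|\le\e^{|z|^2/2}$, we have $|E_m(z)|\le\e^{\gamma|z|^2/2}$ for large $m$. Hence $\|\chi-\chi E_m\|_*\to0$.

Fix a large $m$, and let $Q=\prod_{j\le m}(1-z/z_j)$. Then $U_0/Q=(z-\nu)\e^{b_0+b_2z}E_m$ for some $b_2$, and
\[
\chi E_m=\chi_m\,U_0/Q,\qquad\chi_m(z)=\chi(z)\e^{-b_0-b_2z}/(z-\nu).
\]
The function $\chi_m$ is entire of exponential type. Its Taylor polynomials $P$ converge locally uniformly and share a bound of the form $C_m\e^{C_m|z|}$. So $\|\chi E_m-PU_0/Q\|_*\to0$ as the degree grows.

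Given $\varepsilon>0$, choose $P$ and $Q$ with $\|\chi-PU_0/Q\|_*\le\varepsilon$. Apply \eqref{eq:test} and \eqref{eq:norm} to $F=\chi-W$, and add \eqref{eq:W}. This gives
\[
\Big|\int\chi\,d(G'-G)\Big|\le\{C\varepsilon+o(1)\}\,\delta,
\]
where $C$ depends only on $r$. Since $\varepsilon$ is arbitrary, \eqref{eq:target} follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:fixed}]
Consider the map $\alpha\mapsto(\ell_\eta(u_{G_\alpha}),\ell_\eta(v_{G_\alpha}))$ on the closed unit disc centered at $(L+r\nu,L+T\nu)$. By Lemma \ref{lem:slab}(b), its values lie within $o(1)$ of the center. For $\eta\le1/2$ and $y$ bounded away from zero, $\ell_\eta(y)$ is Lipschitz in $(\log\eta,y)$. By Lemma \ref{lem:stability}, the map is a contraction for small $\eta$. Let $\alpha(\eta)$ be its fixed point. The same facts give
\[
|\alpha(\eta)-\alpha(\eta')|\le C|\log(\eta/\eta')|+\tfrac12|\alpha(\eta)-\alpha(\eta')| .
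\]
Another application of Lemma \ref{lem:stability} shows that $\log(1-u_G)$ is $\frac12$-Lipschitz in $\log\eta$ for small $\eta$. This proves the continuity and the stated inequalities.

Let $\pi=(1-\eta)\delta_0+\eta G$. By \eqref{eq:sparse} and Lemma \ref{lem:slab}(a), $\rho_\pi\le\int\rho_\pi\,dG$ everywhere. So every $\pi'=(1-\eta)\delta_0+\eta G'$ satisfies $B(\pi')\le\int\rho_\pi\,d\pi'\le B(\pi)$. Hence $\beta(\eta)=B(\pi)$.
\end{proof}

\section{Discussion and conclusions}

For $s=o(n)$ we have determined the minimax predictive risk up to a vanishing error, and for diverging $s$ we have found the exact price of adaptation.

The densities used for Theorems \ref{thm:vanishing} and \ref{thm:adaptive} rely on univariate least favorable slabs, for which we have no closed form. When $s/n$ stays away from zero, Theorem \ref{thm:all} determines the risk up to a constant. We have not identified the limit of $n\beta(s/n)-\cR(n,s)$, or the price of adaptation, in that regime.

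\appendix
\section{Proofs of propositions}

\begin{proof}[Proof of Proposition \ref{prop:expansion}]
(a) Fix a small $\eta$, take $s=\lfloor n\eta\rfloor$, and let $n\to\infty$. The function $\beta$ is concave because $B$ is, so it is continuous on $(0,1)$. Theorem \ref{thm:all} thus gives $\cR(n,s)/n\to\beta(\eta)$. Lemma \ref{lem:Psi}(a) gives $\Phi(x)/s\to\int_0^x\ell_\eta$ uniformly in $x$. By Theorem \ref{thm:explicit},
\[
\beta(\eta)=\eta\max_\lambda\int_{\e^{-T\lambda}}^{\e^{-r\lambda}}\ell_\eta+\eta^{1+u_*+o(1)}.
\]
Now use $\ell_\eta(x)=L-\log x+O(\eta)$ and $u_*<1$.

(b) The maximizer in (a) tends to $\nu$, and $\varphi''(\nu)=-rT\cC$. With $y=\lambda-\nu$, the function maximized is
\[
(L+1)\{\cC-rT\cC y^2/2+O(y^3)\}+\nu rT\cC y+O(y^2).
\]
Its maximum is $\cC\{L+1+rT\nu^2/(2L)+O(L^{-2})\}$. Apply Theorem \ref{thm:vanishing}.

(c) For fixed $s$ we have $\psi(m)=m\log n-\log m!+O(1/n)$, and the maximizer $\lambda_0$ tends to $\nu$. Evaluate the function defining $\cR_0$ at $\nu$ for a lower bound. Use $\varphi(\lambda_0)\le\cC$ for an upper bound. For $s=1$ we have $\Phi(x)=x\log n$ exactly. Both claims now follow from Theorem \ref{thm:explicit}.
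\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:subopt}]
The density $q_{\Pi[h,\kappa]}$ is a product of copies of a rule $q$. The distribution $q(\cdot\mid1)$ is negative binomial and does not depend on $h$. Let $\theta$ have $s$ entries equal to $\nu$, and let $\pi=(1-\eta)\delta_0+\eta\delta_\nu$. Then
\[
R(\theta,q_{\Pi[h,\kappa]})=n\int\rho(\lambda,q)\,d\pi\ge nB(\pi)+s\,\po_{r\nu}(1)\,\KL\big(\po_\nu\|q(\cdot\mid1)\big).
\]
The last divergence is a positive constant. By \eqref{eq:sparse}, Proposition \ref{prop:expansion}(a) and Theorem \ref{thm:all},
\[
nB(\pi)=\cC s(L+1)+o(s)=n\beta(\eta)+o(s)\ge\cR(n,s)+o(s).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:uniform}]
By passing to subsequences, it suffices to treat two cases.

Suppose that $r$ is bounded away from zero and $\eta\to0$. Then $\nu$ and $\cC$ are both of order $1/r$, so we must show that $\cR(n,s)\sim\cC sL$. The lower bound is \eqref{eq:crude}. For any $G$, with $u=u_G$ and $v=v_G$, Jensen's inequality gives $u-v\le\int\lambda\e^{-r\lambda}dG\le r^{-1}u\log(1/u)$. Hence
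\[
\int_v^u\log(1/x)\,dx\le(u-v)\log(\e/u)\le1/r .
\]
By \eqref{eq:flat}, \eqref{eq:sparse} and Theorem \ref{thm:all}, $\cR(n,s)\le s(\cC L+\nu+1/r)$.

Suppose that $r\to0$, so that $\cC\to1$ and $\nu\to\infty$. For the Jeffreys prior $G(d\lambda)=\lambda^{-1/2}d\lambda$, we have $f_{G,t}(k)=t^{-1/2}\Gamma(k+\frac12)/k!$. If $J\sim\mathrm{Po}(\mu)$, both $H(\mu)$ and $-\E\log\{\Gamma(J+\frac12)/J!\}$ equal $\frac12\log(1+\mu)+O(1)$, uniformly in $\mu$. So \eqref{eq:rho} gives $\rho_G\le\nu/2+O(1)$. Applying \eqref{eq:risk} to $\hat q_s[q_G]$ yields $\cR(n,s)\le s\{L+\nu/2+O(1)\}$.

For the lower bound, let $G$ be uniform on $[0,\Lambda]$ with $\Lambda=1/(r\nu)$. Then $u_G\to1$, $v_G\to0$ and $f_{G,T}\le1/(T\Lambda)$. The law $f_{G,r}$ has bounded mean, and hence bounded entropy. By \eqref{eq:rho},
\[
B(G)\ge\log(T\Lambda)-H(T\Lambda)-O(1)=\{\tfrac12+o(1)\}\nu .
\]
Now use \eqref{eq:lower} and $\Phi'\ge sL$.
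\end{proof}

\end{document}
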